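\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\q}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\grad}{grad}

\title{A Berger theorem for the normal holonomy of Euclidean submanifolds}
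\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"obius and Combescure transformations do not change the normal connection of a Euclidean submanifold. We prove that, modulo these transformations, the theorem of Berger holds for the normal holonomy of arbitrary submanifolds. Near a generic point, every submanifold is equivalent to the product of an orbit of an $s$-representation and a submanifold all of whose normal holonomy factors are transitive. Neither homogeneity nor completeness is assumed.

We then determine, in any codimension, the minimal submanifolds of Euclidean spaces and spheres with irreducible and non-transitive normal holonomy. The complete ones are, up to a cover, orbits of $s$-representations. We also answer a question of Olmos and Ria\~no-Ria\~no: in the maximal codimension, irreducible and non-transitive normal holonomy characterizes the Veronese submanifolds up to conformal transformations.
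\end{abstract}

\maketitle

\section{Introduction}

By the theorems of de Rham and Berger \cite{B}, a Riemannian manifold is locally the product of a symmetric space and of manifolds whose holonomy is transitive on the unit sphere. In submanifold geometry the symmetric spaces are replaced by the orbits of $s$-representations (the isotropy representations of semisimple symmetric spaces), and the holonomy is that of the normal connection. Olmos \cite{O1} proved that the restricted normal holonomy group of a submanifold of a space form acts, up to its fixed vectors, as a product of irreducible $s$-representations. We call these its \emph{factors}. The analogue of Berger's problem is to find the submanifolds with a factor that is not transitive on its unit sphere.

This problem has been studied within special classes of submanifolds.

(1) For submanifolds with constant principal curvatures it is solved by the theorem of Thorbergsson \cite{Th}. The hypothesis of constancy was weakened in \cite{CO, DO, OR2}.

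(2) For complex submanifolds it was solved by Console, Di Scala and Olmos \cite{CDO} in the complete case, and by Di Scala and Vittone \cite{DV} in general.

(3) For homogeneous submanifolds there are the rank rigidity theorem and the conjecture of Olmos \cite{O2}. Cases of the conjecture were proved in \cite{OR1, OR2}.

(4) For minimal submanifolds $M^n$ of $S^{n-1+\frac12n(n+1)}$, Olmos and Ria\~no-Ria\~no \cite[Theorem C]{OR1} showed that irreducible and non-transitive normal holonomy characterizes the Veronese submanifold. This codimension is the largest one that such a holonomy allows.

Some restriction is needed if the conclusion is to be that $M$ is an orbit, because the normal holonomy is a conformal invariant. It was asked in \cite[Remark 7.2]{OR1} whether, for compact submanifolds of the codimension in (4), conformal transformations are the only source of further examples.

Here we consider arbitrary submanifolds, in any codimension. There are three elementary ways of changing an immersion $f:M\to\R^N$ that preserve its normal connection, up to a flat summand:
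\begin{itemize}
\item composing $f$ with a M\"obius transformation;
\item replacing $f$ by a \emph{Combescure transform}, that is, an immersion $f'$ with $df'=df\circ\Phi$ for a symmetric tensor $\Phi$ (so $f$ and $f'$ have the same Gauss map);
\item composing $f$ with an inclusion $\R^N\subset\R^{N'}$.
\end{itemize}
Two immersions are called \emph{equivalent} if they are joined by a finite sequence of these operations and their inverses. Our main result is that these operations account for all the non-transitive factors.

\medskip
\noindent{\bf Theorem A.} {\it Let $M$ be any submanifold of $\R^N$. Every point of an open and dense subset of $M$ has a neighbourhood that is equivalent to a product $O\times M'$, where $O$ is an open part of an orbit of an $s$-representation and all the normal holonomy factors of $M'$ are transitive. (Either $O$ or $M'$ may be a point.)

If the normal holonomy of $M$ has no transitive factor, then $M'$ can be taken to be an open part of an affine subspace.}
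\medskip

By conformal invariance, this applies to submanifolds of any space form. In the next two theorems the codimension is at least $2$ and the submanifolds are connected. For minimal submanifolds no transformations are needed.

\medskip
\noindent{\bf Theorem B.} {\it Let $M$ be a minimal submanifold of $\R^N$, or of $S^{N-1}$, whose restricted normal holonomy group is irreducible and non-transitive.

{\rm (i)} Up to a rigid motion, $M$ (respectively, the cone over $M$) is contained in, and has the same dimension as, a set
$$K'\mb\times\R^l\subset\p'\times\R^l=\R^N .$$
Here $K'$ acts on $\p'$ as an irreducible $s$-representation, and $\mb$ is an intersection of root hyperplanes of a maximal abelian subspace of $\p'$.

{\rm (ii)} If $M$ is complete, then the ambient space is the sphere and $M$ is, up to a cover, an orbit of an irreducible $s$-representation.}
\medskip

This removes the hypothesis on the codimension from (4). Since complex submanifolds are minimal, it is also a real version of the results in (2). Determinantal varieties are examples of sets $K'\mb$; their minimality was studied in \cite{BCH, Ko}.

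Finally, the question of \cite{OR1} has a positive answer, even without compactness.

\medskip
\noindent{\bf Theorem C.} {\it Let $M^n$ be a submanifold of a sphere whose restricted normal holonomy group is irreducible and non-transitive. Assume that, at some point, the shape operators have no proper non-zero common invariant subspace. Then a conformal transformation of the sphere maps $M$ onto an open part of an extrinsically symmetric orbit of an $s$-representation.

If the sphere is $S^{n-1+\frac12n(n+1)}$, then the assumption on the shape operators always holds, and the orbit is a Veronese submanifold.}
\medskip

Without the assumption on the shape operators, conformal transformations do not suffice, even for compact submanifolds (Remark \ref{rotation}).

Let us outline the proof of Theorem A. Let $V$ be a non-transitive factor, associated to the simple Lie algebra $\g=\kk\oplus\p$. The Ricci equation forces the shape operators of $V$ to be built from representations of $\g$, so their joint eigenvalues are translates of Weyl group orbits. The Codazzi equation then attaches to each non-zero orbit a vector field of Combescure type. We want to use these fields as the data of a Ribaucour transformation that makes the eigenvalues constant.

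Such a transformation exists in a Euclidean space provided that a certain constant quadratic form $Q$ is positive definite. This is the central point. We prove it by showing that the relevant $Q$-reflections generate a finite group, although $M$ is not isoparametric and is only given locally. After the transformation, the local rank rigidity theorem of Console and Olmos produces the orbit $O$. A second Ribaucour transformation splits it off.

\section{Preliminaries and basic facts}

General references are \cite{BCO, DT2}. Submanifolds are smooth and immersed, and tangent spaces are regarded as subspaces of $\R^N$. We write $\II$ for the second fundamental form and $A$ for the shape operator. To \emph{shrink} a manifold means to replace it by a suitable non-empty, simply connected open subset. Since we may start from any open subset, what is proved after shrinking holds near each point of an open and dense set.

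\subsection{Normal holonomy and holonomy tubes}\label{tubes}

Let $f:M\to\R^N$ be an immersion, with $M$ simply connected. By the normal holonomy theorem \cite{O1}, there is a parallel orthogonal decomposition $\nu M=\nu_0\oplus\nu_1\oplus\dots\oplus\nu_k$ and the holonomy group is a product $K_1\times\dots\times K_k$. The group $K_i$ acts on $\nu_i$ as an irreducible $s$-representation, and trivially on the other summands. The factors are $\nu_1,\dots,\nu_k$; the flat part $\nu_0$ is not counted among them.

Let $V$ be a non-transitive factor, with group $K$, and let $V^\perp$ be its complement in $\nu M$. Let $\g=\kk\oplus\p$ be the corresponding non-compact simple Lie algebra, with Cartan involution $\theta$. Fix a maximal abelian subspace $\ma\subset\p$, with Weyl group $W$, and regard the restricted roots as vectors of $\ma$. The root system is irreducible and $\dim\ma\ge2$. Consequently no non-zero $W$-orbit lies on an affine line, and the roots outside any given line span $\ma$.

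Let $\cP\to M$ be the holonomy bundle of $V$. It is a principal $K$-bundle whose elements, called \emph{frames}, are isometries $x:\p\to V_p$. By the Ricci equation, $A(V)$ commutes with $A(V^\perp)$ and
\begin{equation}\label{ricci}
[A_{x\xi},A_{x\eta}]=C_{[\xi,\eta]}\qquad(\xi,\eta\in\p),
\end{equation}
where $C:\kk\to\mathfrak{so}(T_pM)$ is, up to a constant, the transpose of the curvature of $V$. For $u\in V_p$ define $u^x\in\ma$ by $\la u^x,H\ra=\la u,xH\ra$, $H\in\ma$.

\begin{lema}\label{generic}
Let $u,v\in V_p$ and $\alpha\in\ma$, with $v\ne0$ and $\alpha\neq0$, and let $\ell\subset\ma$ be an affine line. For $x$ in an open and dense subset of $\cP_p$, one has $v^x\notin\ell$, and the vectors $u^x-\alpha$, $v^x$ are linearly independent. In particular, $u^x\neq\alpha$.
\end{lema}

\begin{proof}
The fibre $\cP_p$ is connected. By analyticity, a condition that fails on an open set fails for all $x$. Choose $x$ with $v^x\ne0$ and move it by the normalizer of $\ma$. We obtain $Wv^x\subset\ell$ in the first case and $W\alpha\subset u^x+\R v^x$ in the second. Both are impossible.
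\end{proof}

A frame is \emph{generic} if it satisfies the finitely many conditions of this type that are used in the argument at hand.

Let $K_0$ be the centralizer of $\ma$ in $K$ and let $\hat M=\cP/K_0$. Each $H\in\ma$ defines a map $\hat H:\hat M\to\R^N$, $\hat H(x)=xH$. For a small regular $H_0\in\ma$, the map $h=f+\hat H_0$ is locally an immersion, the \emph{holonomy tube}. Its normal space is $x\ma\oplus V^\perp$, and the $\hat H$ are parallel normal fields. On horizontal vectors, and on the vertical vectors that belong to a root $\rho$, one has respectively
\begin{equation}\label{tube}
d\hat H=-df\circ A_{xH},\qquad\quad d\hat H=\frac{\la\rho,H\ra}{\la\rho,H_0\ra}\,dh .
\end{equation}

\subsection{The Ricci equation for a non-transitive factor}

We now solve \eqref{ricci}. The result is related to the presentations of the positive parts of twisted loop algebras (cf.\ \cite{GL}). We give a direct proof, modelled on Steinberg's presentation by root subgroups.

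\begin{prop}\label{algebra}
Let $T$ be a Euclidean vector space. Let $A:\p\to\mathrm{Sym}(T)$ and $C:\kk\to\mathfrak{so}(T)$ be linear maps with $[A_\xi,A_\eta]=C_{[\xi,\eta]}$. Then
$$A=A^0+\sum_{t>0}t\,\pi_t|_\p,\qquad C=\sum_{t>0}t^2\pi_t|_\kk ,$$
where the $\pi_t$ are finitely many mutually commuting representations of $\g$ on $T$, with $\pi_t(\theta u)=-\pi_t(u)^t$. They take values in the Lie algebra generated by $A(\p)$. The values of $A^0$ commute with each other and with all the $\pi_t$.
\end{prop}

\begin{proof}
Write $u_\p=u-\theta u$ and $u_\kk=u+\theta u$. For a root vector $u\in\g_\rho$ and $H\in\ma$ we have $[A_H,A_{u_\p}]=\la\rho,H\ra C_{u_\kk}$. Decompose $\mathrm{End}(T)$ into weight spaces of the commuting symmetric operators $\ad A_H$. Since $A_{u_\p}$ commutes with $A_H$ for $H\perp\rho$,
$$A_{u_\p}=\sum_{t\in\R}a_t(u),\qquad C_{u_\kk}=\sum_{t\in\R}t\,a_t(u),$$
where $a_t(u)$ has weight $t\rho$. Moreover, $a_t(\theta u)=-a_{-t}(u)=-a_t(u)^t$.

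Let $v\in\g_\sigma$ with $\sigma\notin\R\rho$. We have $[u_\p,v_\p]=[u,v]_\kk-[u,\theta v]_\kk$. Apply $C$ and take the component of weight $t\rho+s\sigma$, where $t,s\ge0$. This gives
\begin{equation}\label{steinberg}
[a_t(u),a_s(v)]=\delta_{ts}\,t\,a_t([u,v]).
\end{equation}
Fix $t>0$ and define $\pi=\pi_t=a_t/t$ on $\mathfrak n=\bigoplus_{\rho\neq0}\g_\rho$. By \eqref{steinberg}, $\pi$ preserves the brackets of root vectors with non-proportional roots. Let us extend it to a representation of $\g$.

For a root $\rho$ put $\q_\rho=\bigoplus_{\sigma\notin\R\rho}\g_\sigma$ and $\mathfrak h_\rho=\bigoplus_{\sigma\in\R\rho}\g_\sigma\supset\g_0$. Since $[\mathfrak h_\rho,\q_\rho]\subset\q_\rho\ne0$, the subspace $\q_\rho+[\q_\rho,\q_\rho]$ is a non-zero ideal. So
\begin{equation}\label{ideal}
\g=\q_\rho+[\q_\rho,\q_\rho].
\end{equation}
In particular, every root vector with root in $\R\rho$ is a sum of brackets of root vectors in $\q_\rho$ with non-proportional roots. Hence the Lie algebra $\mathfrak l$ generated by $\pi(\mathfrak n)$ is already generated by $\pi(\q_\rho)$, and it is perfect. It is also reductive, being closed under transposition. So its centre is trivial.

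The pairs $(z,Z)\in\mathfrak h_\rho\oplus\mathfrak l$ with $[Z,\pi(v)]=\pi([z,v])$ for all $v\in\q_\rho$ therefore form a subalgebra in which $z$ determines $Z$. It contains $(u,\pi(u))$ for all root vectors $u\in\mathfrak h_\rho$. Thus $\pi$ preserves the brackets of root vectors with proportional, non-opposite roots.

If $u,u'$ have roots $\rho,-\rho$, then the pair $([u,u'],[\pi(u),\pi(u')])$ satisfies $[Z,\pi(v)]=\pi([z,v])$ for $v\in\q_\rho$, and so, by \eqref{ideal}, for all $v\in\mathfrak n$. The brackets $[u,u']$ span $\g_0$. Hence for each $z\in\g_0$ there is a unique $Z\in\mathfrak l$ with this property. Setting $\pi(z)=Z$ gives the required representation.

Let $s\ge0$, $s\ne t$, and $u\in\g_\rho$. By \eqref{steinberg}, $a_s(u)$ commutes with $\pi_t(\q_\rho)$, and so with $\pi_t(\g)$. Thus the $\pi_t$ commute with each other. Put $A^0=A-\sum t\pi_t$ and $C^0=C-\sum t^2\pi_t$. The operator $A^0_{u_\p}=a_0(u)$ commutes with every $\pi_t$. So does $A^0_H$, because $\pi_t(u)$ has weight $t\rho$. It follows that $[A^0_\xi,A^0_\eta]=C^0_{[\xi,\eta]}$.

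We also have $C^0_{u_\kk}=0$ for all root vectors $u$. Write $\p_\rho=(\g_\rho)_\p$. Then $A^0(\ma)$ commutes with $A^0(\p)$, and $A^0(\p_\rho)$ commutes with $A^0(\p_\sigma)$ for $\sigma\notin\R\rho$. By \eqref{ideal}, $C^0(\kk)$ is spanned by the $[A^0(\p_\sigma),A^0(\p_\sigma)]$ with $\sigma\notin\R\rho$. As $\rho$ is arbitrary, $C^0(\kk)$ commutes with $A^0(\p)$. Hence $(\ad A^0_\xi)^2A^0_\eta=0$. Since $\ad A^0_\xi$ is diagonalizable, $[A^0_\xi,A^0_\eta]=0$ and $C^0=0$.
\end{proof}

\begin{cor}\label{spectrum}
Let $V$ be a non-transitive factor and let $p\in M$.

{\rm (i)} On an $A(V_p)$-irreducible subspace of $T_pM$, the characteristic polynomial of the traceless part of $A_{x\xi}$ is a $K$-invariant function of $\xi\in\p$.

{\rm (ii)} If the curvature of $V$ is not zero at $p$, then $C$ is injective. So the curvature endomorphisms at $p$ span $\kk$, and $V$ is a factor, with the same group, of every neighbourhood of $p$.
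\end{cor}

\begin{proof}
On an irreducible subspace $A^0$ is scalar, so the traceless part of $A$ is $\sum t\pi_t$. This map is $\kk$-equivariant with respect to the representation $\sum\pi_t$, which proves (i). If $C\ne0$, then some $\pi_t$ is faithful. As $C_z=0$ implies $\pi_t([z,\g])=0$, we obtain (ii).
\end{proof}

\subsection{Orbits of $s$-representations}

Let $K'$ act on $\p'$ as an irreducible $s$-representation and let $O=K'v$, $v\ne0$. The normal space $\nu_vO$ is the centralizer of $v$ in $\p'$, and it is spanned by the values of $\II$. The normal holonomy is the slice representation, and normal parallel transport along any curve is induced by an element of $K'$ (see \cite{HO, BCO}). So the factors of $O$ are the simple factors of the Lie triple system $\nu_vO$. They are locally $K'$-invariant, and so are the parallel normal fields.

We use the following theorem, which relies on \cite{Th}. See also \cite[Theorem 5.5.2 and Corollary 5.5.3]{BCO} and \cite[Theorem 2.3]{OR1}.

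\begin{teo}[Console and Olmos \cite{CO}]\label{CO}
Let $S\subset\R^N$ be contained in a sphere, and assume that every open part of $S$ is full and irreducible in $\R^N$. Assume that $S$ has a parallel normal field whose shape operator has constant eigenvalues, not all equal. Then $S$ is locally an isoparametric hypersurface of the sphere or an orbit of an $s$-representation.
\end{teo}

\begin{lema}\label{orbit}
Let $S\subset\R^N$ be contained in a sphere, and let $V$ be a non-transitive factor of $S$ with nowhere zero curvature. Assume that the joint eigenvalues of the operators $A_{xH}$, $H\in\ma$, do not depend on $x\in\cP$. Then, after shrinking, $S=O\times S'$, where $O$ is an open part of an orbit of an irreducible $s$-representation on a space $\p'$, and $V$ is a factor of $O$. The fibres of $V$ over any open part of $S$ span $\p'$. If $V^\perp$ has rank one, then $S=O$.
\end{lema}

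\begin{proof}
Shrink $S$ so that it is a product with as many factors as possible, and then so that their affine spans are as small as possible. Every open part of each of these submanifolds is irreducible, and full in its span. Each of them lies in a sphere. The normal holonomy group is the product of theirs, so $V$ is a holonomy factor of one of them, say $O$.

Consider the holonomy tube $\hat O$ of $O$ associated to $V$. It lies in a sphere and has Euclidean codimension at least $3$. Parallel normal fields of a product split. So a splitting of an open part of $\hat O$, or a reduction of its codimension, would give one or the other for an open part of its focal manifold $O$. By \eqref{tube}, the shape operator of $\hat H$ has constant eigenvalues, and these are not all equal if $H\notin\R H_0$.

By Theorem \ref{CO}, $\hat O$ is locally an orbit of an $s$-representation, which must be irreducible. Then $O$ is locally an orbit of the same representation. The span of the fibres of $V$ over an open set is invariant under the Lie algebra of $K'$, so it is $\p'$. Finally, $\nu O$ contains $V$ and the position vector. If $V^\perp$ has rank one, then $S'$ has codimension zero and lies in a sphere, so it is a point.
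\end{proof}

\subsection{Combescure fields and Ribaucour transformations}

A \emph{Combescure field} of $f$ is a map $G:M\to\R^N$ with $dG=df\circ\Phi_G$, where $\Phi_G$ is symmetric and possibly singular. Examples are $f$ itself and the parallel normal fields $\zeta$, for which $\Phi_\zeta=-A_\zeta$. The equation $d(dG)=0$ says that $\Phi_G$ is a Codazzi tensor that commutes with all the shape operators.

The following is the vectorial Ribaucour transformation of Dajczer, Florit and Tojeiro \cite{DFT}; see also \cite{DT1}. We include the proof of the factorization that we need.

\begin{lema}\label{ribaucour}
Let $\cG$ be the matrix whose columns are pointwise independent Combescure fields $G_1,\dots,G_m$. Let $\Omega:M\to\R^{m\times m}$ and $\psi:M\to\R^m$ satisfy
$$d\Omega=\cG^td\cG,\qquad\Omega+\Omega^t=\cG^t\cG,\qquad d\psi=\cG^tdf,\qquad\psi(p)=0.$$
Put $\tilde f=f-\cG\Omega^{-1}\psi$ and $P=I-\cG\Omega^{-1}\cG^t$. Then $P$ is orthogonal and, for any normal field $\xi$,
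\begin{equation}\label{dR}
d\tilde f=P(df-d\cG\,\Omega^{-1}\psi),\qquad d(P\xi)=P(d\xi-d\cG\,\Omega^{-1}\cG^t\xi).
\end{equation}
Near $p$, the map $\tilde f$ is an immersion equivalent to $f$, and $P$ is a parallel isometry between their normal bundles.
\end{lema}

\begin{proof}
The matrix $\Omega$ is invertible because its symmetric part is positive definite. The orthogonality of $P$ and \eqref{dR} follow by substitution, using $d(\cG^t\xi)=\cG^td\xi$. It remains to prove the equivalence.

Let $m=1$ and $G=G_1$. Denote by $P_z$ the reflection in $z^\perp$ and by $\iota(z)=z/|z|^2$ the inversion, so that $d\iota_z=|z|^{-2}P_z$. Put $\psi'=\la f,G\ra-\psi$ and $G'=G-2\psi'f/|f|^2$. Then
$$dG'=P_f\,df\,(\Phi_G-2\psi'/|f|^2).$$
After a generic translation of $f$, the map $G'$ is a nowhere zero immersion near $p$, and a Combescure transform of $\iota f$. At each point the vectors $f,G,\tilde f,G'$ lie in a plane. Identifying this plane with $\mathbb C$, we find $G'\bar f=-\tilde f\bar G$, and so $P_{G'}P_f=P_{\tilde f}P_G$. Therefore $\iota\tilde f$ is a Combescure transform of $\iota G'$. The sequence $f,\ \iota f,\ G',\ \iota G',\ \iota\tilde f,\ \tilde f$ gives the equivalence.

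For $m>1$, let $f'=f-G_1\psi_1/\Omega_{11}$, which is equivalent to $f$. For $a,b>1$ put
$$G_b'=G_b-G_1\frac{\Omega_{1b}}{\Omega_{11}},\qquad\Omega'_{ab}=\Omega_{ab}-\frac{\Omega_{a1}\Omega_{1b}}{\Omega_{11}},\qquad\psi'_a=\psi_a-\frac{\Omega_{a1}\psi_1}{\Omega_{11}} .$$
One has $dG'_b=P_{G_1}(dG_b-dG_1\,\Omega_{1b}/\Omega_{11})$ and $P_{G_1}G'_a=G_a-G_1\Omega_{a1}/\Omega_{11}$. Also, the $\Phi_{G_a}$ commute, since $\cG^td\cG$ is closed. It follows that the primed data satisfy the hypotheses with respect to $f'$. Gaussian elimination gives $\tilde f=f'-\cG'\Omega'^{-1}\psi'$, and we conclude by induction.
\end{proof}

\begin{nota}\label{products}
(i) If $M'$ is equivalent to $M''$, then $O\times M'$ is locally equivalent to $O\times M''$. Only the inversion of the second factor needs a comment. Up to a homothety of this factor, it is given by Lemma \ref{ribaucour} with $G=(0,f')$, where $f'$ is the immersion of $M'$.

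(ii) A submanifold with flat normal bundle is locally equivalent to an affine subspace (cf.\ \cite{DFT}). Indeed, let the columns of $\phi$ be a parallel orthonormal normal frame. Take $\cG=\phi+\phi(p)$ and $\Omega=I+\phi(p)^t\phi$. Then $P\phi=-\phi(p)$ is constant.
\end{nota}

\section{Non-transitive normal holonomy factors}\label{sec3}

From now on, $f:M\to\R^N$ is an immersion and $V$ is a non-transitive factor whose curvature never vanishes. By Corollary \ref{spectrum}, this is preserved by shrinking.

Let $\cA_p\subset\mathrm{End}(T_pM)$ be the associative algebra generated by $A(V_p)$ and the $\Phi_G(p)$, where $G$ runs over the Combescure fields defined near $p$. It is closed under transposition, and its dimension is lower semicontinuous. After shrinking, $\cA$ and its centre are smooth bundles, and the $\cA$-isotypic decomposition $TM=\bigoplus T_i$ is smooth.

We call the $T_i$ the \emph{blocks}. They are invariant under all the shape operators, because $A(V^\perp)$ commutes with $\cA$. Each block is also isotypic for $A(V)$, because the $\Phi_G$ commute with $A(V)$.

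Let $\av_iS$ denote the average of the eigenvalues of $S$ on $T_i$. Define a normal field $\eta_i$ by $\la\eta_i,\xi\ra=\av_iA_\xi$, and let $\mu_i$ be its component in $V$. By Corollary \ref{spectrum}, the joint eigenvalues of the $A_{xH}$ on $T_i$, regarded as vectors of $\ma$, are
$$\mu_i^x+\alpha,\qquad\alpha\in\Delta_i(p),$$
where the set $\Delta_i(p)$ and its multiplicities are $W$-invariant and independent of $x\in\cP_p$.

After shrinking, the cardinality of $\Delta_i$ is constant. Its elements are then smooth maps $\alpha:M\to\ma$, permuted by $W$, which we call \emph{weights}. A weight is either identically zero or nowhere zero. Its eigenspace is denoted by $T_{i,\alpha}(x)$. A block is \emph{trivial} if $\Delta_i=\{0\}$. Let $T_0$ be the sum of the trivial blocks and $T'\neq0$ the sum of the others. Note that $A(V)$ has no common eigenvector in $T'$.

Let $S,S'$ be commuting symmetric tensor fields. Let $X,Y$ be common eigenvectors at a point, with eigenvalues $s_X,s_Y$ for $S$ and $s'_X,s'_Y$ for $S'$. Differentiating $[S,S']=0$ gives
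\begin{equation}\label{comm}
(s'_X-s'_Y)\la(\nabla_ZS)X,Y\ra=(s_X-s_Y)\la(\nabla_ZS')X,Y\ra .
\end{equation}

\begin{prop}\label{codazzi}
Let $\alpha$ be a non-zero weight of $T_i$, and put
$$\varphi=1/|\alpha|,\qquad F=\grad\varphi-\varphi\,\eta_i,\qquad L(G)=\varphi\,\av_i\Phi_G .$$
Then $\alpha/|\alpha|$ is constant, $F$ is a Combescure field, and $\Phi_F$ is scalar on every block. Moreover, $dL(G)=\la F,dG\ra$ for every Combescure field $G$.
\end{prop}

\begin{proof}
Fix $p$ and a local section $x$ of $\cP$ that is horizontal at $p$. Let $S$ be either some $\Phi_G$, or $A_\zeta$ for a section $\zeta$ of $V^\perp$ with $\nabla^\perp\zeta=0$ at $p$. The tensors $S$ and $A_{xH}$ commute, and their covariant derivatives at $p$ are totally symmetric. Since $T_i$ is $A(V)$-isotypic, the average of $S$ on each $T_{i,\beta}$ is $s:=\av_iS$.

Let $X\in T_pM$ be a common eigenvector. Let $\kappa\in\ma$ be its eigenvalue for the $A_{xH}$ and $s_X$ its eigenvalue for $S$. Put $z=\mu_i^x-\kappa$.

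Let $\beta\in\Delta_i$ with $\beta+z\ne0$, and choose $H$ with $\la\beta+z,H\ra\ne0$. Apply \eqref{comm} with $S'=A_{xH}$ and $Y=Z=e$, where $e$ runs over an orthonormal basis of common eigenvectors of $T_{i,\beta}$. By total symmetry, $\la(\nabla_eS)X,e\ra=\la(\nabla_XS)e,e\ra$, and the average of these numbers is $X(s)$. The corresponding number for $S'$ is $X\la\beta+\mu_i^x,H\ra$, for every $e$. The same argument applies with any $A_{xH'}$ in place of $S$. So there is a number $c_\beta$ such that
\begin{equation}\label{cbeta}
X(\beta)+X(\mu_i^x)=c_\beta(\beta+z),\qquad X(s)=c_\beta(s-s_X).
\end{equation}

Replacing $\alpha$ by an element of $W\alpha$ does not affect the statement, so we may assume that $\alpha+z\ne0$. Let $\rho$ be a root that is not parallel to $\alpha+z$, and let $\beta$ be the reflection of $\alpha$ in $\rho^\perp$. Then $\beta+z\ne0$. Subtracting the equations \eqref{cbeta} for $\alpha$ and $\beta$ gives
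$$\frac{2\la X(\alpha)-c_\beta\alpha,\rho\ra}{|\rho|^2}\,\rho=(c_\alpha-c_\beta)(\alpha+z).$$
Both sides must vanish. These roots $\rho$ span $\ma$, so $X(\alpha)=c_\alpha\alpha$. Thus $X(\alpha/|\alpha|)=0$ and $c_\alpha=-X(\log\varphi)$. Now \eqref{cbeta} becomes
$$X(\varphi\,\av_iA_{xH})=d\varphi(A_{xH}X),\qquad X(\varphi\,\av_iS)=d\varphi(SX).$$
By linearity these equations hold for all $X$. Since $x(p)$, $H$ and $S$ are arbitrary,
\begin{equation}\label{rib}
\nabla^\perp_X(\varphi\,\eta_i)=\II(X,\grad\varphi),\qquad dL(G)=d\varphi\circ\Phi_G=\la F,dG\ra .
\end{equation}
By the first equation, $F$ is a Combescure field, with $\Phi_F=\operatorname{Hess}\varphi+\varphi A_{\eta_i}$. The exterior derivative of the second gives $[\Phi_F,\Phi_G]=0$, also for locally defined $G$. So $\Phi_F$ is a symmetric central element of $\cA$, and hence it is scalar on every block.
\end{proof}

Let $\cC$ be a finite dimensional space of Combescure fields of an immersion, which contains the immersion and its parallel normal fields. A \emph{pair} $r=(L,F)$ consists of a field $F\in\cC$ and a linear map $L$ from $\cC$ to the smooth functions such that
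$$dL(G)=\la F,dG\ra\quad(G\in\cC),\qquad L(\zeta)=\la F,\zeta\ra\quad(\zeta\text{ a parallel normal field}).$$
The pairs form a vector space. For two pairs, the function
$$Q(r,r_1)=L(F_1)+L_1(F)-\la F,F_1\ra$$
has zero differential. So $Q$ is a real symmetric bilinear form.

For our immersion $f$, let $\cC$ be spanned by $f$, the parallel normal fields and the fields $F$ of Proposition \ref{codazzi}. That proposition gives a pair $r_{i,\alpha}$ for each non-zero weight, which depends only on $i$ and $|\alpha|$. We denote the span of these pairs by $\cR$.

\section{A finite reflection group}\label{sec4}

This section is devoted to the following result.

\begin{prop}\label{positive}
After shrinking, $Q$ is positive definite on $\cR$.
\end{prop}

We first consider an immersion $h:\hat M\to\R^N$ with a parallel normal frame, and a space $\hat\cC$ as above whose tensors $\Phi_G$ commute. After shrinking, their common eigenspaces form smooth bundles $E_j$. On $E_j$ we have $\Phi_G=\lambda_j(G)$, where the linear forms $\lambda_j$ are distinct at each point and $\lambda_j(h)=1$.

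We say that a pair \emph{belongs to} $E_j$ if $L=L(h)\lambda_j$. It is \emph{principal} if, in addition, $L(h)$ never vanishes. Note that $L=0$ implies that $F$ is both normal and tangent, and so $F=0$. Hence a non-zero pair belongs to at most one $E_j$.

For a principal orbit of an $s$-representation, each root defines a principal pair, and $Q$ is the inner product of roots. The next three lemmas adapt to our setting the focal argument of M\"unzner \cite{Mu} and the Coxeter group of Terng \cite{Te}.

\begin{lema}\label{ode}
Let $r=(L,F)$ be a principal pair that belongs to the eigenbundle $E$, with eigenvalue $\lambda$. Assume that $w=1/L(h)>0$, and put $q=Q(r,r)$. Through any point there is a curve tangent to $E$, along which $\lambda$ is constant and the following hold.

{\rm (i)} $w''+qw=\lambda(F)$. The constant $w'^2+qw^2-2\lambda(F)w$ is negative if $F$ has a non-zero normal component at the initial point.

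{\rm (ii)} For any pair $r_1=(L_1,F_1)$, put $y=wL_1(h)$ and $b=L_1-L_1(h)\lambda$. Then $b$ is constant and $y''+qy=Q(r,r_1)-b(F)$.

{\rm (iii)} There are two frames of $E^\perp$ along the curve, one for the source and one for the target, in which the operator $sw+\Phi_G-\lambda(G)$ has matrix $sJ(t)+B(G)$ for all $s\in\R$, $G\in\hat\cC$. Here $B$ is independent of $t$, and $J''+qJ=-B(F)$.
\end{lema}

\begin{proof}
Let $N_G=dG-\lambda(G)dh$. These $1$-forms have common kernel $E$, and their values span $E^\perp\subset T\hat M$. The definition of a pair gives
$$d\lambda(G)=w\la F,N_G\ra,\qquad dN_G=-d\lambda(G)\wedge dh .$$
So $E$ is integrable and $\lambda$ is constant on its leaves.

Let $X$ be a section of $E$ and $Y$ any vector field. Then $X(N_GY)-N_G[X,Y]=w\la F,N_GY\ra X$. For a parallel normal field $\zeta$ we have $X(\zeta)=w\la F,\zeta\ra X$. Hence the leaves are umbilical in $\R^N$, and their mean curvature vector is the component of $-wF$ perpendicular to $E$. The component of $F$ in $E$ is the gradient of $1/w$ on the leaf.

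Take a unit speed geodesic of a leaf for the metric $w^2\la\,,\ra$. Write $h'=\tau/w$, with $|\tau|=1$, and put $\chi=\la F,\tau\ra$. By the above,
$$\tau'=-F+\chi\tau,\qquad w'=-\chi w,\qquad G'=L(G)\tau .$$
So $\chi'=L(F)-|F|^2+\chi^2$. As $q=2L(F)-|F|^2$, we have, with $\partial=d/dt$,
\begin{equation}\label{factor}
(\partial-\chi)(\partial+\chi)=\partial^2+q-L(F).
\end{equation}
Since $(\partial+\chi)w=0$, this gives the equation in (i). The constant in (i) equals $w^2(\chi^2-|F|^2)$.

We have $L_1(G)'=\la F_1,\tau\ra L(G)$. So $b'=0$ and $(\partial+\chi)y=\la F_1,\tau\ra$. Also $(\partial-\chi)\la F_1,\tau\ra=L(F_1)-\la F,F_1\ra$. Then (ii) follows from \eqref{factor}.

For (iii), consider a variation through such geodesics of nearby leaves. Let $Y$ be the variation field, and denote the derivative along $Y$ by a dot. The field $Z=N_GY$ satisfies $Z'=\la F,Z\ra\tau$. Such fields span $E^\perp$, and the inner product of any two of them is constant. Choose among them an orthonormal frame $Z_1,\dots,Z_k$ of $E^\perp$, taking constant linear combinations if necessary. Choose variation fields $Y_1,\dots,Y_k$ that form a basis modulo $E$. Put
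$$J=(w\la dh(Y_a),Z_c\ra),\qquad B(G)=(\la N_GY_a,Z_c\ra).$$
Then $B(G)$ is constant, and it remains to differentiate an entry $u=w\la\dot h,Z\ra$ of $J$. The function $m=w\la F,Z\ra$ is constant, and $\dot h'=\la F,\dot h\ra\tau+\dot\tau/w$. Therefore
$$(\partial+\chi)u=\la\dot\tau,Z\ra+m\la\dot h,\tau\ra .$$
Now $\la\dot\tau,Z\ra'=-\la\dot F,Z\ra+\chi\la\dot\tau,Z\ra$ and $\la\dot h,\tau\ra'=\chi\la\dot h,\tau\ra$. By \eqref{factor},
$$u''+qu=L(F)u-\la\dot F,Z\ra=-\la N_FY,Z\ra .\qedhere$$
\end{proof}

\begin{lema}\label{reflection}
Let $r$ be a principal pair of $E$, and let $r_1$ belong to another eigenbundle. Assume that $c=Q(r,r_1)\ne0$. Then $q=Q(r,r)\ne0$. Moreover, on some non-empty open set, the pair $r_1-(2c/q)r$ belongs to some $E_l$.
\end{lema}

\begin{proof}
We may assume that $L(h)>0$. Take the curve of Lemma \ref{ode} from a point where $L_1(h)\ne0$. Then $b\ne0$. The polynomial $\Pi_t(s,G)=\det(sJ(t)+B(G))$ is a non-zero multiple of
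\begin{equation}\label{det}
\prod_{E_l\ne E}\bigl(sw+\lambda_l(G)-\lambda(G)\bigr)^{\dim E_l}.
\end{equation}
Thus $\Pi_t$ vanishes on the hyperplane $sy(t)+b(G)=0$. The functions $J$ and $y$ extend to entire functions, so this holds for all $t\in\mathbb C$.

Suppose that $q=0$. Then
$$J=J_0+tJ_1-\tfrac12t^2B(F),\qquad y=y_0+ty_1+\tfrac12t^2(c-b(F)).$$
Replacing $G$ by $G+\frac12st^2F$, we see that $\det(s(J_0+tJ_1)+B(G))=0$ whenever $s(y_0+ty_1+\frac12ct^2)+b(G)=0$. Fix $G$, solve for $s$, and let $t\to\infty$. As $s=O(t^{-2})$, we get $\det B(G)=0$ for all $G$. This contradicts \eqref{det}.

So $q\ne0$. Put $t_1=\pi/\sqrt q\in\mathbb C$. The differential equations give
$$J(t_1)=-J(0)-\tfrac2qB(F),\qquad y(t_1)=-y(0)+\tfrac2q(c-b(F)).$$
Hence $\Pi_0(s,G)=\Pi_{t_1}(-s,G-2sF/q)$, and this vanishes on the hyperplane
$$s\,(y(0)-2c/q)+b(G)=0 .$$
This hyperplane must be the kernel of one of the factors of \eqref{det}. For $L_2=L_1-(2c/q)L$, this says that $L_2=L_2(h)\lambda_l$ at the initial point, for some $l$. These finitely many closed conditions cover the open set where $L_1(h)\ne0$. So one of them holds on an open set.
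\end{proof}

Two principal pairs are \emph{linked} if they belong to different eigenbundles and are not $Q$-orthogonal.

\begin{lema}\label{definite}
Let $\Sigma$ be a finite set of at least two principal pairs, any two of which are joined by a chain of linked elements of $\Sigma$. Then, after shrinking, $Q$ is definite on the span $\hat\cR$ of $\Sigma$.
\end{lema}

\begin{proof}
Let $\hat\cR_j\subset\hat\cR$ be the subspace of the pairs that belong to $E_j$. Any two of these subspaces meet only in $0$. Since all dimensions are finite, we can shrink so that restriction to any open subset is injective on $\hat\cC$ and $\hat\cR$, and enlarges no $\hat\cR_j$.

By Lemma \ref{reflection}, each $r\in\Sigma$ has $Q(r,r)\ne0$, and the $Q$-reflection $s_r$ preserves $\bigcup\hat\cR_j$. So $s_r$ permutes the non-zero $\hat\cR_j$.

Let $r_1\in\Sigma\cap\hat\cR_j$, and let $r\in\Sigma$ be linked to it. Then $s_rr_1\notin\hat\cR_j$, so $s_r\hat\cR_j\cap\hat\cR_j=0$. Thus $\hat\cR_j$ meets the hyperplane fixed by $s_r$ only in $0$, and hence $\hat\cR_j=\R r_1$.

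It follows that the orbit of $r_1$ under the group $\Gamma$ generated by the $s_r$ lies in finitely many lines. As $Q(r_1,r_1)\ne0$, this orbit is finite. Since $\Sigma$ spans $\hat\cR$, the group $\Gamma$ is finite. Let $(\,,)$ be a $\Gamma$-invariant positive definite inner product. Then $Q(r,\cdot)=c_r(r,\cdot)$ with $c_r\ne0$, for each $r\in\Sigma$. Linked pairs have the same $c_r$. So $Q$ is a non-zero multiple of $(\,,)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
\emph{Case (1): $V^\perp$ is flat.} The shape operators of the parallel normal fields are central in $\cA$. So $\Phi_G$ is scalar on every block, for all $G\in\cC$. The tube $h=f+\hat H_0$ has a parallel normal frame. Put
$$\hat\cC=\cC\oplus\{\hat H:H\in\ma\}.$$
By \eqref{tube}, this space consists of Combescure fields of $h$. Their tensors are scalar on the horizontal lifts of the $T_{i,\alpha}$ and on the vertical root spaces, so they commute.

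Extend each pair of $\cR$ to $\hat\cC$ by $L(\hat H)=\la F,\hat H\ra$. The result is a pair, since $dF\perp\hat H$, and $Q$ is unchanged. For $a\in\ma$ define a pair $r_a=(L_a,\hat a)$ by $L_a(G+\hat H)=\la a,H\ra$, where $G\in\cC$. Then
$$Q(r_a,r_{a'})=\la a,a'\ra,\qquad Q(r_a,\cR)=0 .$$
By \eqref{tube}, $r_\rho$ is a principal pair of a vertical eigenbundle, for every root $\rho$. Let $\alpha$ be a non-zero weight of $T_i$ and let $a=\alpha/|\alpha|$, which is constant. The linear map of the pair $r_{i,\alpha}-r_a$ is
$$G+\hat H\longmapsto\varphi\,\bigl(\av_i\Phi_G-\la\mu_i^x+\alpha,H\ra\bigr).$$
So this is a principal pair of the eigenbundle that contains $T_{i,\alpha}$. That eigenbundle has no vertical vectors, since $\Phi_f$ vanishes exactly on the vertical space.

Let $\Sigma$ consist of all these principal pairs. The $r_\rho$ are joined by chains of linked pairs, because the root system is irreducible of rank at least $2$. The pair $r_{i,\alpha}-r_a$ is linked to every $r_\rho$ with $\la\rho,a\ra\ne0$. By Lemma \ref{definite}, $Q$ is definite on the span of $\Sigma$, which contains $\cR$. It is positive, since $Q(r_\rho,r_\rho)>0$.

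\emph{Case (2): $V^\perp$ is arbitrary.} Let $f^*=f+\zeta$ be the holonomy tube through a small principal vector of $V^\perp$ (see \cite{BCO}). Its normal bundle is the sum of $V$ and a flat bundle, and $\zeta$ is a parallel normal field. So Case (1) applies to $f^*$, whose objects we mark with a star.

The tangent space of $f^*$ is the orthogonal sum of $T_pM$ and a vertical space. Combescure fields of $f$ are Combescure fields of $f^*$. For such a field $G$ and for $\xi$ normal to $f^*$, we have on $T_pM$
$$\Phi^*_G=\Phi_G(I-A_\zeta)^{-1},\qquad A^*_\xi=A_\xi(I-A_\zeta)^{-1}.$$
On the vertical space, $\Phi_G^*$ and $A^*(V)$ vanish. The tensor $\Phi^*_f=I+A^*_\zeta$ is central in $\cA^*$. Hence $T_pM$ is a sum of blocks $T^*_j$, on each of which $I-A_\zeta$ is a scalar $n_j>0$. Moreover, $\cA\subset\cA^*$. So $T_i=\bigoplus_j(T_i\cap T^*_j)$, and the numbers $t_j=\dim(T_i\cap T_j^*)/\dim T_i$ are constant.

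Let $r_{i,\alpha}=(L,F)$. If $t_j\ne0$, then $T_j^*$ and $T_i$ are $A(V)$-isotypic of the same type, and $\alpha/n_j$ is a weight of $T^*_j$. Put
$$(\bar L,\bar F)=\sum_jt_j\,r^*_{j,\alpha/n_j}\in\cR^*.$$
For $\xi$ normal to $f^*$, the operator $A_\xi$ has the same average on $T_j^*$ and on $T_i\cap T^*_j$. For $\xi\in V$ this is because $T_j^*$ is isotypic, and for $\xi\perp V$ it is because $A_\xi$ is scalar on $T_j^*$. So $\la\bar F,\xi\ra=-\varphi\av_iA_\xi=\la F,\xi\ra$. Also,
$$\bar L(f^*)=\varphi\sum_jt_jn_j=\varphi+\la F,\zeta\ra .$$
Differentiating, we get $\la\bar F,df^*\ra=\la F,df^*\ra$. Therefore $\bar F=F$.

It follows that $\cC\subset\cC^*$. Then $\Phi_G$ is scalar on each $T_j^*$ for $G\in\cC$, and so $\bar L=L$ on $\cC$. Thus every element of $\cR$ is the restriction to $\cC$ of an element of $\cR^*$, and both have the same value of $Q$. The assertion follows from Case (1).
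\end{proof}

\section{The proof of Theorem A}\label{sec5}

We first make the eigenvalues on $T'$ constant.

\begin{prop}\label{normal}
After shrinking, $f$ is equivalent to an immersion for which the blocks of $f$ are still orthogonal and $A(V)$-invariant, and the following hold.

{\rm (a)} $A(V)$ is scalar on each block in $T_0$, and has no common eigenvector in $T'$.

{\rm (b)} The joint eigenvalues of the $A_{xH}$ on $T'$ do not depend on $x\in\cP$.

{\rm (c)} There is a parallel normal field $\zeta$ with $A_\zeta=I$ on $T'$.
\end{prop}

\begin{proof}
By Proposition \ref{positive}, $\cR$ has a $Q$-orthonormal basis $(L_a,F_a)$, $a=1,\dots,m$. Regard $f$ as an immersion into $\R^N\oplus\R^m$, and let $e_a$ be the standard basis of $\R^m$. Fix $p\in M$ and put
$$G_a=F_a+e_a,\qquad\Omega_{ab}=L_a(F_b),\qquad c_a=L_a(f)(p),\qquad\psi_a=L_a(f)-c_a .$$
Orthonormality means precisely that $\Omega+\Omega^t=\cG^t\cG$. The other hypotheses of Lemma \ref{ribaucour} hold by the definition of a pair. We obtain an equivalent immersion $\tilde f$, and we identify $V$ with $PV$. As $d\cG$ is scalar on each block, \eqref{dR} gives the assertion on the blocks and (a).

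Let $\alpha$ be a non-zero weight of $T_i$, and let $u\in\R^m$ be the coordinate vector of $r_{i,\alpha}$. On $T_i$ we have $d\cG\,v=\varphi^{-1}(u^t\Omega v)\,df$ for $v\in\R^m$. Moreover,
$$u^tc=\varphi(p),\qquad u^t\psi=\varphi-\varphi(p),\qquad u^t\cG^t\xi=-\varphi\la\mu_i,\xi\ra\quad(\xi\in V).$$
Substituting in \eqref{dR}, we find on $T_i$
\begin{equation}\label{scale}
d\tilde f=\frac{\varphi(p)}{\varphi}\,P\,df,\qquad\tilde A_{P\xi}=\frac{\varphi}{\varphi(p)}\bigl(A_\xi-\la\mu_i,\xi\ra\bigr),\qquad d(Pc)=-d\tilde f .
\end{equation}
The new eigenvalue on $T_{i,\alpha}$ is $\varphi\alpha/\varphi(p)$, which is constant, and on $T_{i,0}$ it is zero. This proves (b). For (c), take $\zeta=Pc$.
\end{proof}

\begin{prop}\label{split}
Let $f$ be an immersion as in Proposition \ref{normal}. After shrinking, it is equivalent to a product $O\times M'$, where $O$ is an open part of an orbit of an irreducible $s$-representation and $V$ is a factor of $O$.
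\end{prop}

\begin{proof}
Let $\Delta\subset\ma$ consist of $0$ and the eigenvalues in (b). On a block $T_j\subset T_0$ write $A_\xi=\la\mu_j,\xi\ra$ for $\xi\in V$. After shrinking, each $\mu_j$ is either identically zero or nowhere zero. Let $D_1$ be the sum of $T'$ and the $T_j$ with $\mu_j=0$. Since $A(V^\perp)$ commutes with $A(V)$, all the shape operators preserve $D_1$.

\emph{Step 1: $T_0$ is integrable.} Let $Z,Z'$ be sections of $T_j,T_l\subset T_0$. Let $Y_1$ and $Y_2$ be the components in $T'$ of $\nabla_ZZ'$ and $\nabla_{Z'}Z$. The Codazzi equation gives
$$(A_\xi-\la\mu_l,\xi\ra)Y_1=(A_\xi-\la\mu_j,\xi\ra)Y_2\qquad(\xi\in V).$$
So $Y=Y_1-Y_2$ satisfies $A_\xi Y=\la\mu_j,\xi\ra Y$ for all $\xi$ in a hyperplane $v^\perp$ of $V_p$. If $Y$ has a component with eigenvalue $\alpha\ne0$ for the frame $x$, then $\mu_j^x-\alpha$ and $v^x$ are linearly dependent. By Lemma \ref{generic}, this does not happen for generic $x$. Hence $A(V)Y=0$, and $Y=0$ by (a).

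\emph{Step 2: $D_1$ is autoparallel.} Choose $x\in\cP_p$ such that, for $\mu_j\neq0$, the point $\mu_j^x$ lies on no line through two points of $\Delta$. Extend $x$ to a section that is horizontal at $p$. Let $X,Y\in D_1$ be common eigenvectors, with eigenvalues $\alpha,\beta\in\Delta$, and let $Z\in T_j$ with $\mu_j\ne0$. Define $\omega\in\ma$ by $\la\omega,H\ra=\la(\nabla_ZA_{xH})X,Y\ra$. This expression is symmetric in $X,Y,Z$.

If $\alpha=\beta$, then $\omega=0$ because this eigenvalue is constant. If $\alpha\ne\beta$, then by \eqref{comm} $\omega$ is parallel to both $\mu_j^x-\alpha$ and $\mu_j^x-\beta$, so again $\omega=0$. Thus the second fundamental form $\sigma$ of $D_1$ in $M$ satisfies
$$0=\la(\nabla_XA_{xH})Y,Z\ra=\la\beta-\mu_j^x,H\ra\,\la\sigma(X,Y),Z\ra ,$$
and so $\sigma=0$.

\emph{Step 3: the orbits.} After shrinking, the Codazzi tensor $I-A_\zeta$ has constant rank, so its kernel is autoparallel. We may also assume that
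$$D=D_1\cap\ker(I-A_\zeta)\supset T'$$
has constant rank, and that its leaves are the fibres of a submersion $M\to\bar M$. The distribution $D$ is autoparallel and invariant under all the shape operators. Hence its complement $D^\perp\subset TM$ is constant in $\R^N$ along each leaf.

A leaf $S$ lies in a sphere, since $f+\zeta$ is constant on it. The bundle $V$ is parallel in the normal bundle of $S$. Its curvature along $S$ spans $\kk$, because $T'\subset D$. So Lemma \ref{orbit} applies: near the points of a dense subset of $S$, we have $S=O\times S'$.

Let $\cE_p\subset\R^N$ be the span of the values at $p$ of the sections of $V$ and of all their iterated derivatives along $D$. After shrinking, $\cE$ is a smooth bundle. It is constant along each leaf, and it is the span of the fibres of $V$ over any open part of the leaf. In particular, $\cE\perp D^\perp$.

At a point where $S=O\times S'$, Lemma \ref{orbit} gives
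$$\cE_p=\p'=T_pO\oplus\operatorname{span}\II(T_pO,T_pO).$$
The second summand is normal to $M$, since $S$ is totally geodesic in $M$. So the orthogonal projections onto $\cE$ and $TM$ commute on a dense set, and therefore everywhere. Thus
\begin{equation}\label{sum}
TM=(TM\cap\cE)\oplus(TM\cap\cE^\perp),\qquad TM\cap\cE\subset D .
\end{equation}

\emph{Step 4: $\cE$ is flat.} The bundles $\cE$ and $D^\perp$ descend to $\bar M$. We claim that the connection induced on $\cE$ by $\R^N$ is flat, and that the derivatives of the sections of $\cE$ lie in $\cE\oplus D^\perp$. Both assertions are tensorial on $\bar M$. So it suffices to check them on $V_p$, for every point $p$ of a leaf.

The integral manifold of $T_0$ through $p$ submerses to $\bar M$. Along it, a section $\xi$ of $V$ satisfies $d\xi(Z)=\nabla^\perp_Z\xi-A_\xi Z$, with $A_\xi Z\in D^\perp$. So, along this manifold, $V$ is a parallel subbundle of $\cE$ with connection $\nabla^\perp$. It is flat there, because the operators in $A(V)$ commute on $T_0$. This proves the claim.

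\emph{Step 5: the splitting.} Let the columns $\phi_1,\dots,\phi_d$ of $\phi$ be a parallel orthonormal frame of $\cE$. Then $d\phi$ vanishes on $D$ and takes values in $D^\perp\subset TM$. The form $d(f+\zeta)$ also takes values in $D^\perp$. Therefore
$$\phi^tdf=-\phi^td\zeta=-d(\phi^t\zeta)$$
is closed, and the $\phi_a$ are Combescure fields.

Choose $p$ such that its leaf has the form $O\times S'$ near $p$. Apply Lemma \ref{ribaucour} in $\R^N\oplus\R^d$, with $G_a=\phi_a-e_a$, $\Omega=I$ and $d\psi=\phi^tdf$. We obtain the equivalent immersion
$$\tilde f=(f-\phi\psi,\ \psi).$$
The differential of its first component vanishes on $TM\cap\cE$, and that of the second vanishes on $TM\cap\cE^\perp$. By \eqref{sum}, and since $\tilde f$ is an immersion, these are exactly the kernels. So $\tilde f$ is locally the product of the images of its two components. Finally, $\psi$ maps $O$ congruently onto the second image.
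\end{proof}

\begin{proof}[Proof of Theorem A]
Start with any open subset of $M$, and shrink it so that the dimension of its normal holonomy group is minimal. If all the factors are transitive, there is nothing to prove. Otherwise, shrink so that a non-transitive factor has nowhere zero curvature. Propositions \ref{normal} and \ref{split} split off an orbit of positive dimension. A product of orbits of $s$-representations is again such an orbit. So the first assertion follows by induction on the dimension and Remark \ref{products} (i).

If $M$ has no transitive factor, then by Corollary \ref{spectrum} (ii) the same is true for its open subsets. So $M'$ has flat normal bundle, and Remark \ref{products} (ii) applies.
\end{proof}

\section{Minimal submanifolds of arbitrary codimension}

\begin{prop}\label{mu}
Assume that $V^\perp$ is flat and that $\tr A_\xi=0$ for all $\xi\in V$. Then, after shrinking, $\mu_k=0$ for every block $T_k$.
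\end{prop}

\begin{proof}
We work on the tube of Case (1) of the proof of Proposition \ref{positive}. Each eigenbundle $E_j$ is either vertical or a sum of spaces $T_{k,\beta}$. In the second case we call it horizontal. The $A_{xH}$ then have a single joint eigenvalue $\kappa_j=\mu_k^x+\beta$ on it, and
$$\la\kappa_j,H\ra=-\lambda_j(\hat H)/\lambda_j(f).$$
Every $E_j$ has a principal pair, unless it is a sum of trivial blocks. (For the zero weight of a non-trivial block $T_k$, take any $r_{k,\beta}$.) Put $d_j=\dim E_j$.

Fix a non-zero weight $\alpha$ of a block $T_i$, and let $a=\alpha/|\alpha|$. Write $r_0=r_{i,\alpha}=(L_0,F_0)$ and $r=r_0-r_a=(L,F)$. Let $E,\lambda,\kappa$ be the objects that belong to $r$. Note that $q=Q(r_0,r_0)+1>0$. Consider the curve of Lemma \ref{ode} that starts at a generic frame $x$. Along it, $\kappa$ is constant.

Since $\det B(G)$ does not depend on $t$, formula \eqref{det} shows that, for $E_j\ne E$,
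$$\lambda_j-\lambda=\frac{w}{y_j}\,b_j$$
with a constant linear form $b_j$ and a function $y_j(t)$. If $E_j$ has a principal pair $r_1$, we take $b_j,y_j$ as in Lemma \ref{ode} (ii). Put $c_j=y_j''+qy_j+b_j(F)$, so that $c_j=Q(r,r_1)$ in that case. Multiply $J''+qJ+B(F)=0$ by $B(G)^{-1}$ and take the trace. We obtain the following version of Cartan's identity:
\begin{equation}\label{cartan}
\sum_{E_j\ne E}\frac{d_jc_j}{b_j(G)}=0 .
\end{equation}
Reciprocals of pairwise non-proportional linear forms are linearly independent. So \eqref{cartan} holds separately for each class of proportional $b_j$.

Let $E_j$ be a sum of trivial blocks. Then $\kappa_j\ne\kappa$, since $x$ is generic. Suppose that $b_l$ is proportional to $b_j$, with $l\ne j$, so that $\lambda,\lambda_j,\lambda_l$ are collinear. Then
\begin{equation}\label{line}
\begin{array}{l}
\text{either $E_l$ is vertical and $\kappa_j-\kappa$ is parallel to a root,}\\
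\text{or $E_l$ is horizontal and $\kappa,\kappa_j,\kappa_l$ are distinct and collinear.}
\end{array}
\end{equation}
By Lemma \ref{generic}, $E_l$ cannot also be a sum of trivial blocks. Then \eqref{cartan} shows that $c_j$ is constant. Consequently $w$ and all the $y_j$ lie in the real space $\mathcal T$ spanned by $1$, $\cos\sqrt q\,t$ and $\sin\sqrt q\,t$.

For horizontal $E_j\ne E$, put $z_j=y_j\lambda_j(f)=\lambda(f)y_j+b_j(f)w\in\mathcal T$. Then
$$\la\kappa_j-\kappa,H\ra=-\frac{w}{z_j}\,b_j\bigl(\hat H+\la\kappa,H\ra f\bigr).$$
The component of $F$ in $x\ma$ is $-\varphi\,x(\mu_i^x+\alpha)\ne0$. By Lemma \ref{ode} (i), $w$ has no real zero. Let $t_0$ be a non-real zero of $w$, or $t_0=\sqrt{-1}\,\infty$ if $w$ is constant. In the first case, an element of $\mathcal T$ that vanishes at $t_0$ also vanishes at $\bar t_0$, and so it is a multiple of $w$. In both cases, therefore, $w/z_j$ either is constant or tends to $0$ as $t\to t_0$.

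By hypothesis, the sum of the $d_j\kappa_j$ over all horizontal eigenbundles is identically zero. Comparing $t=0$ with $t\to t_0$, we get
\begin{equation}\label{pole}
\sum_{w/z_j\text{ non-constant}}d_j(\kappa_j-\kappa)=0\qquad\text{at }t=0 .
\end{equation}
If $T_{k,\beta}\subset E_j$ and $\beta\ne0$, then $w/z_j$ is a constant multiple of $|\beta|$. The spaces $T_{k,\beta}\subset E$ can be added to the sum without changing it. So the left-hand side of \eqref{pole} is the sum of $\dim T_{k,\beta}\,(\mu_k^x+\beta-\kappa)$ over a $W$-invariant set of indices $(k,\beta)$, and the $\beta$ cancel.

If this set were not empty, we would have $\alpha=(\bar\mu-\mu_i)^x$, where $\bar\mu$ is one of finitely many averages of the $\mu_k$. This is impossible for generic $x$. Hence $y_j/w$ is constant for every horizontal $E_j\ne E$. By Lemma \ref{ode} (i),
\begin{equation}\label{cj}
c_j=(y_j/w)\,\lambda_j(F).
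\end{equation}

Apply this to the principal pair $r_1=r_0-r_{a'}$, where $a'\in Wa$ and $a'\ne a$. It says that $Q(r,r_1)=L_1(F)$, that is,
$$Q(r_0,r_0)=L_0(F_0)-\la F_0,xa\ra .$$
So $\la\mu_i,xa\ra$ is constant for $x$ in an open subset of $\cP_p$. By analyticity it is constant on $\cP_p$, and by irreducibility $\mu_i=0$. This holds for every non-trivial block.

Now suppose that a trivial block $T_k\subset E_j$ has $\mu_k\ne0$. We know that $\kappa=\alpha$, and that the eigenvalues on the non-trivial blocks are their weights. By Lemma \ref{generic}, both alternatives of \eqref{line} fail for $\kappa_j=\mu_k^x$. So $c_j=0$ by \eqref{cartan}, and $\lambda_j(F)=0$ by \eqref{cj}. This reads $\av_k\Phi_{F_0}+\la\mu_k,xa\ra=0$. As before we get $\mu_k=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
A minimal submanifold is real analytic. Let $V$ be the normal bundle of $M$ in $\R^N$ or in the sphere, respectively. Proposition \ref{mu} applies to an open part of $M$.

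(i) The cone over a minimal submanifold of the sphere is minimal and has the same normal holonomy. So we may assume that $V$ is the Euclidean normal bundle.

Since all the $\mu_k$ vanish, the fields $G_a$ in the proof of Proposition \ref{normal} are perpendicular to $V$. Hence $P$ is the identity on $V$, and $\tilde f-f\perp V$. Also, $V$ is constant along $T_0$. By the argument of Step 4, $\cE$ is then a constant subspace $\p'$ of $\R^N$, and $\tilde f$ is itself a product. After a translation, the component of $\tilde f$ in $\p'$ is a submersion $kv$ onto an open part of an orbit $K'v$, where $k:M\to K'$. Moreover, $V=k\p$, where $\p$ is now a simple factor of the centralizer of $v$.

Let $u$ be the component of $f$ in $\p'$. Both $u$ and $du$ are perpendicular to $k\p$. Differentiate $\la u,k\xi\ra=0$ for $\xi\in\p$, and use that the isotropy algebra of $v$ preserves $\p$. We get $k^{-1}u\perp[\kk',\p]$, that is, $[k^{-1}u,\p]=0$.

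Let $\ma\oplus\mb$ be a maximal abelian subspace of $\p'$, with $v\in\mb\perp\ma$. Then $\mb$ is the intersection of the hyperplanes of the roots of $\p$. It is maximal abelian in the centralizer of $\p$, which is a Lie triple system. So $u\in K'\mb$.

The centralizer of a generic element of $\mb$ is $\mb\oplus\p$. So $K'\mb$ has codimension $\dim\p$ in $\p'$, and this is the codimension of $M$. By the Chevalley restriction theorem, $K'\mb$ is an algebraic set. By analyticity, $K'\mb\times\R^l$ contains all of $M$.

(ii) On our open set, $T_0$ is the relative nullity distribution of $M$ in its space form. By analyticity, its rank is the minimal index of relative nullity. We use two standard facts \cite[Chapter 7]{DT2}. First, the leaves of minimal nullity of a complete submanifold are complete. Second, along a geodesic of a leaf with velocity $Z$, the splitting tensor $C_ZX=-(\nabla_XZ)_{T'}$ satisfies $C_Z'=C_Z^2+\epsilon|Z|^2I$, where $\epsilon\in\{0,1\}$ is the ambient curvature. So $C_Z$ has no non-zero real eigenvalue if $\epsilon=0$, and no real eigenvalue if $\epsilon=1$ and $Z\ne0$.

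Let $r_{i,\alpha}=(L,F)$ and $Z=\grad\varphi$. By \eqref{rib}, $Z$ is a section of $T_0$. We have $\Phi_F=\operatorname{Hess}\varphi+\epsilon\varphi I$. So $C_Z$ acts on $T_i$ as the scalar $\epsilon\varphi-L(F)/\varphi$.

If $\epsilon=0$, this scalar is not zero, because $2L(F)=Q(r_{i,\alpha},r_{i,\alpha})+|F|^2>0$. This is a contradiction. Hence $\epsilon=1$ and $Z=0$, so all the weights are constant. By Lemma \ref{orbit}, an open part of $M$ is open in an orbit of an irreducible $s$-representation. By analyticity and completeness, $M$ covers this orbit.
\end{proof}

\section{The conformal characterization of Veronese submanifolds}

\begin{proof}[Proof of Theorem C]
Regard $M$ as a Euclidean submanifold of the unit sphere, and let $V$ be its normal bundle in the sphere. The set where $A(V)$ acts irreducibly on the tangent space is open. Let $U$ be one of its components. The curvature of $V$ does not vanish on $U$.

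Sections \ref{sec3} to \ref{sec5} apply near the points of a dense subset of $U$, and there is only one block. Its field $\eta$ is the Euclidean mean curvature vector. The first equation of \eqref{scale} holds for every non-zero weight, so the lengths of these weights have constant ratios. Thus each $1/|\alpha|$ is a constant multiple of $\varphi_0=1/\|\II_0\|$, where $\II_0$ is the traceless second fundamental form.

The function $\varphi_0$ and the field $F_0=\grad\varphi_0-\varphi_0\eta$ are smooth on all of $U$. By Proposition \ref{codazzi} and continuity, $dF_0=c\,df$ on $U$. The function $c$ is constant, since $n\ge2$. So
$$F_0=cf+v,\qquad\varphi_0=\la F_0,f\ra=c+\la v,f\ra$$
for a constant vector $v$. By Proposition \ref{positive},
$$0<2c\varphi_0-|F_0|^2=c^2-|v|^2 .$$
As $\varphi_0>0$, we have $c>|v|$. Therefore $z\mapsto\sqrt{c^2-|v|^2}/(c+\la v,z\ra)$ is the conformal factor of a M\"obius transformation of the sphere. After applying this transformation, $\varphi_0$ is constant on $U$.

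For the new immersion, $F_0=-\varphi_0\eta$ is a normal Combescure field, so it is parallel. Hence it has no component in $V$. The weights are now constant. By Lemma \ref{orbit}, near the points of a dense subset, $U$ is an open part of an orbit $K'v'$ of an irreducible $s$-representation.

The shape operators of this orbit preserve the eigenspaces of $\ad(v')^2$ on the tangent space. So there is only one such eigenspace, and $\ad(v')^3$ is a multiple of $\ad(v')$. By \cite{Fe}, the orbit is extrinsically symmetric. By continuity, $U$ has parallel second fundamental form.

The second fundamental forms at the points of $U$ are therefore all congruent, and the same is true on the closure of $U$. So $U$ is closed, and $U=M$. Being minimal, $M$ is analytic, and hence it is contained in the orbit.

Finally, let the sphere be $S^{n-1+\frac12n(n+1)}$. Take a point $p$ where the normal curvature is not zero. If $A_{x\xi}$ is scalar, then $C$ vanishes on $[\xi,\p]$, and so $\xi=0$ by Corollary \ref{spectrum} (ii). Since $\dim V_p=\frac12n(n+1)-1$, every traceless symmetric endomorphism of $T_pM$ is the traceless part of a shape operator. So the first part of the theorem applies. The resulting orbit has Euclidean codimension $\frac12n(n+1)$ and irreducible normal holonomy in the sphere. By \cite[Proposition 2.17]{OR1}, an orbit of an $s$-representation with these two properties is a Veronese submanifold.
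\end{proof}

\section{Further comments}

\begin{nota}\label{rotation}
M\"obius transformations alone do not suffice in Theorem A. Let $g=(g',g_d)$ be a stereographic image in $\R^d$ of a Veronese submanifold of dimension $n\ge3$, translated into the half-space $g_d>0$. Consider the rotational submanifold
$$f:\R P^n\times S^k\to\R^{d+k},\qquad f(p,u)=(g'(p),\,g_d(p)\,u).$$
Its normal bundle, with its connection, is the pull-back of that of $g$. So $f$ is compact, with irreducible and non-transitive normal holonomy.

The tangent spaces of $\R P^n$ and $S^k$ are isotypic for the shape operators. The difference of their average normal curvature vectors is a non-zero multiple of the mean curvature vector of $g$ in the hyperbolic metric of the half-space. By compactness, this is not identically zero. For an orbit of an $s$-representation all the $\mu_i$ vanish, and a M\"obius transformation keeps them equal to each other. So $f$ is not a conformal image of an orbit.
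\end{nota}

\begin{nota}
Theorem A gives no information on $M'$ beyond its holonomy. Our arguments use that $\dim\ma\ge2$ from Proposition \ref{algebra} onwards. It is natural to ask for the de Rham counterpart of Theorem A: \emph{is a submanifold with several transitive factors locally equivalent, near a generic point, to a product of an orbit of an $s$-representation and submanifolds with a single factor?}
\end{nota}

\end{document}
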